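# Uniformly stable conforming Stokes elements on unstructured anisotropic meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that continuous velocities of degree $k$ and discontinuous pressures of degree $k-d$ are inf-sup stable on simplicial meshes in $\mathbb R^d$, uniformly in the aspect ratios of the elements. No patch or tensor-product structure is required. The mesh has to satisfy the maximum angle condition, and touching elements must have comparable length scales, except for the smallest one. In the plane, the latter just means comparable diameters. None of these assumptions can be dropped, whatever the velocity degree. The result holds for all integrability exponents $1<r<\infty$. It extends to the planar Bernardi–Raugel pair and to $\mathbb Q_k$–$\mathbb Q_{k-2}$ on parallelotopes.

## 1. Introduction

Boundary layers and edge singularities of viscous flows call for meshes with long and thin elements. A mixed method for the Stokes equations profits from such meshes if its velocity space $V_h$ and pressure space $Q_h$ remain compatible. This means that
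$$
\beta_r(V_h,Q_h):=\inf_{q\in Q_h,\ \int_\Omega q=0}\ \sup_{v\in V_h}\ \frac{\int_\Omega q\operatorname{div}v}{\|q\|_{r'}\,\|\nabla v\|_r}\tag{1.1}
$$
stays away from zero as the aspect ratios grow. The classical case is $r=2$, and other exponents arise for non-Newtonian fluids.

The nonconforming Crouzeix–Raviart pair has this property on every simplicial mesh; see [AD99, ANS01]. For continuous velocities, the available proofs use macroelements. One starts from a shape regular mesh and refines its cells according to a catalogue of edge and corner patterns. In this way, stability was obtained for $hp$ elements in the plane [SS98, SSS99, AC00] and on hexahedra [TS03], for planar pairs of low order [AN04], and for the planar Taylor–Hood pair [BW20]. It is also known that (1.1) degenerates on certain corner patterns [AC00, ABW15]; see [AR03] for a survey with numerical tests.

These results leave open whether local conditions on a general anisotropic mesh can guarantee the stability of a conforming pair. To our knowledge, no such result is available for unstructured triangular or tetrahedral meshes.

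This article answers the question in every dimension. For continuous velocities of degree $k\ge d$ and discontinuous pressures of degree $k-d$, we establish
$$
\beta_r\big((\mathring S^1_k)^d,\,S^0_{k-d}\big)\ \ge\ \beta_0>0 .\tag{1.2}
$$
The mesh enters $\beta_0$ through two numbers only. One quantifies the maximum angle condition. The other bounds how the length scales $h_1\ge\dots\ge h_{d-1}$ change between touching elements. Nothing is assumed about the smallest scale $h_d$, the alignment of the elements, or the number of elements at a vertex.

Let us outline the proof. It starts from an idea of Kreuzer, Rott, Veeser and Zanotti [KRVZ25, Sections 3.4 and 4], which builds on [KV21] and serves there for a posteriori error analysis. A differential operator maps discrete functions, even discontinuous ones, to *simple functionals*, which have polynomial densities on elements and facets. Such a functional sees only finitely many moments of a test function. Its dual norm is therefore captured by any discrete test space that reproduces these moments in a stable way. The gradient of a discrete pressure is a simple functional, and (1.2) says that discrete velocities capture its dual norm. In this setting, the reproduction of moments is Fortin's criterion [For77].

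On anisotropic meshes, the moments cannot be reproduced both exactly and stably; see Remark 2.2. We therefore reproduce the moments of a modified test function $\mathcal Ev$. The smoother $\mathcal E$ averages $v$ over balls of radius about $\varepsilon h_{j+1}$ near the faces of dimension $j\le d-2$, and leaves $v$ unchanged elsewhere. One such ball may cross arbitrarily many elements.

Our main geometric result, Proposition 3.3, shows that the modified region nevertheless occupies only a small fraction of *every* element. A discrete pressure has little mass there. Hence the modification is almost invisible to its gradient, and the defect can be absorbed.

Some further ingredients are borrowed. Smoothing followed by canonical interpolation is used on shape regular meshes in [Sch08, CW08]. Expressing a directional derivative of an interpolant through the same derivative of the function goes back to [AD92]; see also [AADL11]. Absorbing the defect of an inexact Fortin operator is in the spirit of [Ver84].

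Unlike several of the cited works, we neither track the dependence on $k$ nor allow hanging nodes. We also make no attempt to optimize $\beta_0$.

**Organization.** Section 2 fixes the setting and the mesh assumptions, and Section 3 derives their geometric consequences. Section 4 constructs an approximate Fortin operator, which Section 5 applies to the Stokes problem. Section 6 shows that the assumptions cannot be omitted.

**Notation.** We fix $1<r<\infty$, set $r'=r/(r-1)$, and write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The measure of a ball or simplex $F$ in its own dimension is $|F|$, and $\langle g\rangle_F$ is the mean of $g$ over $F$. We set
$$
A_tg(x):=\langle g\rangle_{B(x,t)},\qquad Mg:=\sup_{t>0}A_t|g| .
$$
The Hardy–Littlewood operator $M$ is bounded on $L^p(\mathbb R^d)$ for $p>1$. Constants hidden in $\lesssim$ depend only on $d$, $r$, $\Omega$ and the polynomial degrees. Further dependencies appear as subscripts.

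## 2. Conforming elements on anisotropic meshes

### 2.1. Domain and mesh

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded, connected, polyhedral Lipschitz domain. We use three standard properties. There is $C_\Omega\ge1$ such that any $x,y\in\overline\Omega$ are joined within $\overline\Omega$ by a polygonal path of length at most $C_\Omega|x-y|$, and such that
$$
|B(y,t)\setminus\Omega|\ge t^d/C_\Omega\qquad\text{for all } y\in\partial\Omega,\ t>0 .\tag{2.1}
$$
Moreover, by Bogovskiĭ's theorem [Gal11, Section III.3], there is $\beta_\Omega>0$ with
$$
\beta_\Omega\|q\|_{r'}\le\sup_{v\in W^{1,r}_0(\Omega)^d}\frac{\int_\Omega q\operatorname{div}v}{\|\nabla v\|_r}\qquad\text{for all } q\in L^{r'}(\Omega)\text{ with mean zero}.\tag{2.2}
$$

Let $\mathcal T$ be a face-to-face mesh of $\overline\Omega$ consisting of closed simplices. A *$j$-face* is a subsimplex of dimension $j\in\{0,\dots,d\}$, and a *facet* is a $(d-1)$-face. We write $\lambda_a$ for the hat function of the vertex $a$ and $Ig:=\sum_a g(a)\lambda_a$ for the nodal interpolant.

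The *length scales* of $T\in\mathcal T$ are
$$
h_j(T):=\max\Big\{\min_{i\ne l}|a_i-a_l|\ :\ a_0,\dots,a_j\text{ vertices of }T\Big\},\qquad j=1,\dots,d .
$$
They are nonincreasing in $j$, from the longest edge length $h_1(T)$ to the shortest one $h_d(T)$. We assume that there are $\sigma\in(0,1]$ and $\mu\ge1$ such that
$$
\text{every }T\in\mathcal T\text{ has }d\text{ edges whose unit tangents satisfy }|\det(t_1,\dots,t_d)|\ge\sigma,\tag{H1}
$$
$$
h_j(T)\le\mu\,h_j(T')\quad\text{for } j=1,\dots,d-1\text{ whenever }T\cap T'\neq\emptyset .\tag{H2}
$$

For triangles, (H1) is the maximum angle condition. For tetrahedra, it holds if all face angles and dihedral angles are bounded away from $\pi$ [Kří92]. By Cramer's rule and Hadamard's inequality, the basis dual to $t_1,\dots,t_d$ consists of vectors of length at most $1/\sigma$. Hence
$$
|\xi|\le\frac d\sigma\,\max_i|\xi\cdot t_i|\qquad\text{for all }\xi\in\mathbb R^d .\tag{2.3}
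$$

**Example 2.1 (Kuhn subdivisions).** Consider a box with side lengths $s_1\ge\dots\ge s_d$. Its $d!$ Kuhn simplices are the convex hulls of the monotone edge paths from a fixed corner to the opposite one. Each of them satisfies (H1) with $\sigma=1$, and
$$
s_j\le h_j(T)\le\sqrt d\,s_j .\tag{2.4}
$$
Indeed, deleting the $j$ longest edges of the path leaves $j+1$ groups of vertices at mutual distance at least $s_j$. Deleting the $j-1$ longest edges leaves $j$ groups of diameter at most $\sqrt d\,s_j$.

Thus (H1) and (H2) hold for subdivided tensor-product grids whose consecutive steps have bounded ratios. This includes geometric and algebraic grading towards faces, edges and corners. The steps in one direction may even be arbitrary, provided they do not exceed those in the other directions.

### 2.2. Discrete spaces and simple functionals

Let $S^0_\ell$ be the space of piecewise polynomials of degree at most $\ell$ on $\mathcal T$. Let $\mathring S^1_k$ consist of the continuous functions in $S^0_k$ that vanish on $\partial\Omega$. For $\tau\in(S^0_\ell)^d$, integration by parts gives
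$$
\int_\Omega\tau\cdot\nabla v=\sum_{T\in\mathcal T}\Big(\int_{\partial T}v\,\tau\cdot n-\int_Tv\operatorname{div}\tau\Big).\tag{2.5}
$$
This is a simple functional of $v$ in the sense of [KRVZ25]. It involves only moments of degree $\ell$ on facets and of degree $\ell-1$ on elements.

The next remark shows that (H1) and (H2) do not allow us to conserve these moments exactly. A related deficiency of bubble functions on short edges is discussed in [Kop20].

**Remark 2.2 (Exact conservation is unstable).** Divide $(-1,1)\times(0,1)$ into $2\times n$ congruent rectangles and cut these along diagonals. Consider
$$
\chi(v):=\int_0^1\operatorname{sign}(\sin\pi ny)\,v(0,y)\,dy .
$$
For $v=\sin(\pi ny)(1-n|x|)_+$ we have $\chi(v)=2/\pi$ and $\|\nabla v\|_2\lesssim\sqrt n$. For $v_h\in\mathring S^1_k$, integration by parts yields
$$
|\chi(v_h)|\le n^{-1}\|\partial_yv_h(0,\cdot)\|_{L^2(0,1)}\lesssim n^{-1}\|\nabla v_h\|_2 .
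$$
Here we used the affine invariant inequality
$$
\langle\phi^2\rangle_F\lesssim\langle\phi^2\rangle_T\qquad\text{for polynomials }\phi\text{ and facets }F\subset T.\tag{2.6}
$$
So every $v_h\in\mathring S^1_k$ with the same edge means as $v$ satisfies $\|\nabla v_h\|_2\gtrsim\sqrt n\,\|\nabla v\|_2$.

## 3. Geometric analysis of the mesh

This section shows that the central part of an element keeps its distance from the low-dimensional faces of all elements. We first study a single simplex, then exploit (H1), and finally add (H2).

### 3.1. Heavy vertices

Fix $\varepsilon\in(0,1]$ and set $c_\varepsilon:=(\varepsilon/2)^d/(d+1)$. Given $x\in T$, we call a vertex $a$ of $T$ *heavy at $x$* if $\lambda_a(x)\ge c_\varepsilon$. The set $S(x)$ of heavy vertices is not empty. We measure how well it represents $T$ by
$$
\omega(x):=\max\{\operatorname{dist}(b,S(x)):b\text{ vertex of }T\}.
$$

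**Lemma 3.1 (Heavy vertices and nearby faces).** If $x\in T$ and $\omega(x)>0$, then there are $j\in\{0,\dots,d-1\}$ and a $j$-face $E$ of $T$ with
$$
\operatorname{dist}(x,E)\le\varepsilon\,h_{j+1}(T)\qquad\text{and}\qquad c_\varepsilon\,\omega(x)\le h_{j+1}(T).
$$

*Proof.* Write $\theta=\varepsilon/2$ and $\omega=\omega(x)$. Since $\omega>0$, we have $S(x)=\{a_0,\dots,a_m\}$ with $m\le d-1$. Choose the numbering such that $a_{i+1}$ is a heavy vertex farthest from $\{a_0,\dots,a_i\}$. Denote this distance by $\delta_{i+1}$, and put $\delta_{m+1}=0$. Let $j\ge0$ be the least index with $\delta_{j+1}\le\theta^{j+1}\omega$, and set $E:=\operatorname{conv}\{a_0,\dots,a_j\}$.

For $1\le i\le j$ we have $\delta_i>\theta^j\omega$. Moreover, some vertex $b$ has distance $\omega$ from $S(x)$. The mutual distances of $a_0,\dots,a_j,b$ are thus at least $\theta^j\omega$, so that
$$
h_{j+1}(T)\ge\theta^j\omega\ge c_\varepsilon\omega .
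$$

In $x=\sum_a\lambda_a(x)a$, replace each vertex that is not heavy by a nearest heavy one. This moves the point by at most $d\,c_\varepsilon\omega\le\theta^{j+1}\omega$. Then replace each heavy vertex by a nearest one among $a_0,\dots,a_j$. This moves the point into $E$, by at most $\delta_{j+1}$. Consequently $\operatorname{dist}(x,E)\le2\theta^{j+1}\omega\le\varepsilon h_{j+1}(T)$. ∎

### 3.2. Consequences of the angle condition

We use (H1) through the fact that nodal interpolation preserves Lipschitz continuity. This relates elements that are close in space, however many others lie between them. Set $\gamma:=dC_\Omega/\sigma$.

**Lemma 3.2 (Interpolating distance functions).** Assumption (H1) implies the following.

1. If $g$ is $1$-Lipschitz on $\mathbb R^d$, then $Ig$ is $\gamma$-Lipschitz on $\overline\Omega$.
2. If $E$ is a face of some element and $L$ is its affine hull, then
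$$
\sum_a\lambda_a(x)\operatorname{dist}(a,L)\le\gamma\operatorname{dist}(x,E)\qquad\text{for all }x\in\overline\Omega .
$$
3. If $L$ is an affine subspace of dimension $j\le d-1$, then every $T\in\mathcal T$ has a vertex $b$ with
$$
\operatorname{dist}(b,L)\ge\frac{h_{j+1}(T)}{(d+1)\gamma}.
$$

*Proof.* (1) The derivative of $Ig$ along any edge is at most $1$ in modulus. So (2.3) gives $|\nabla Ig|\le d/\sigma$ on each element, and we integrate along paths in $\overline\Omega$.

(2) Apply (1) to $g=\operatorname{dist}(\cdot,L)$, whose interpolant vanishes on $E$.

(3) Let $a_0,\dots,a_{j+1}$ be vertices of $T$ with mutual distances at least $h:=h_{j+1}(T)$, and let $F$ be their convex hull. On $F$, the interpolant of $(h-|\cdot-a_i|)_+$ equals $h\lambda_{a_i}$. Hence $\lambda_{a_i}$ is $(\gamma/h)$-Lipschitz on $F$.

As $\dim F>\dim L$, some unit vector $\nu$ is parallel to $F$ and orthogonal to $L$. Fix $z\in L$. On $F$ we have $\nu\cdot(x-z)=\sum_i\lambda_{a_i}(x)\,\nu\cdot(a_i-z)$. Differentiating in the direction $\nu$ gives
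$$
1\le(j+2)\,\frac\gamma h\,\max_i\operatorname{dist}(a_i,L),
$$
and $j+2\le d+1$. ∎

### 3.3. Separating element cores from the skeleton

For $0<\eta<1/(d+1)$, the *core* of $T$ is
$$
T^\eta:=\{x\in T:\lambda_a(x)\ge\eta\text{ for all vertices }a\text{ of }T\}.
$$
It is a copy of $T$ scaled by $1-(d+1)\eta$, so that
$$
|T\setminus T^\eta|\le d(d+1)\,\eta\,|T| .\tag{3.1}
$$

A short path may cross arbitrarily many elements, and (H2) permits a factor $\mu$ at each crossing. The following proposition rests on the observation that (H1) prevents these factors from accumulating.

**Proposition 3.3 (Cores avoid the skeleton).** Suppose (H1) and (H2). There is $K\ge1$, depending only on $d$, $\gamma$, $\mu$ and $\eta$, with the following property. For all $T,T'\in\mathcal T$, all $x\in T^\eta$ and all $j$-faces $E$ of $T'$ with $0\le j\le d-2$,
$$
h_{j+1}(T')\le K\operatorname{dist}(x,E).
$$

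*Proof.* We use induction on $j$. Assume the claim for all faces of dimension less than $j$, with a constant $K'\ge1$. For $j=0$ take $K'=1$. We use heavy vertices with $\varepsilon=1/(2K')$ and abbreviate
$$
c:=c_\varepsilon,\qquad h:=h_{j+1},\qquad\Delta:=\operatorname{dist}(x,E).
$$
Let $L$ be the affine hull of $E$, and set
$$
C_1:=\max\Big\{\frac{(d+1)\gamma^2}{\eta},\ 2K'\gamma,\ \frac1c\Big\},\qquad C_2:=\frac{2\gamma^2}{c},\qquad c_3:=\frac1{2(d+1)\gamma}.
$$

*Step 1: elements of intermediate size.* Since $x\in T^\eta$, parts (2) and (3) of Lemma 3.2 give $h(T)\le C_1\Delta$. In particular $\Delta>0$.

Join $x$ to a nearest point of $E$ by a path $\Gamma\subset\overline\Omega$ of length at most $\gamma\Delta$. As $\Gamma$ is connected, $T$ and $T'$ are linked by a chain of successively touching elements, all of which meet $\Gamma$. Put
$$
s_i:=C_1\Delta\,(\mu C_2/c_3)^i,
$$
and suppose that $h(T')>s_n$ for some integer $n\ge0$. We shall bound $n$.

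For $0\le i\le n$, let $T_i$ be the first element of the chain with $h(T_i)>s_i$. Assumption (H2) ensures $h(T_i)\le\mu s_i$. Therefore
$$
h(T_i)>C_1\Delta\qquad\text{and}\qquad C_2\,h(T_l)\le c_3\,h(T_i)\quad\text{for }l<i .\tag{3.2}
$$
Pick points $y_i\in T_i\cap\Gamma$.

*Step 2: each $T_i$ lies close to $L$.* We first claim that, with respect to $T_i$,
$$
\omega(y_i)\le h(T_i)/c .\tag{3.3}
$$
We may assume $\omega(y_i)>0$. Let $E'$ be the face given by Lemma 3.1 and $j'$ its dimension. If $j'<j$, the induction hypothesis yields
$$
h_{j'+1}(T_i)\le K'\operatorname{dist}(x,E')\le K'\gamma\Delta+\tfrac12h_{j'+1}(T_i).
$$
Then $h(T_i)\le h_{j'+1}(T_i)\le2K'\gamma\Delta$, which contradicts (3.2). Hence $j'\ge j$, and $c\,\omega(y_i)\le h_{j'+1}(T_i)\le h(T_i)$. This proves (3.3).

Since $\operatorname{dist}(y_i,E)\le\gamma\Delta$, Lemma 3.2(2) shows that the vertices heavy at $y_i$ lie within $\gamma^2\Delta/c$ of $L$. Together with (3.3) and $\Delta\le h(T_i)$, this gives
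$$
\operatorname{dist}(a,L)\le C_2\,h(T_i)\qquad\text{for all vertices }a\text{ of }T_i .\tag{3.4}
$$

*Step 3: the $T_i$ contain separated points near $x$.* By Lemma 3.2(3), $T_i$ has a vertex $b$ with $\operatorname{dist}(b,L)\ge2c_3h(T_i)$. By (3.3), some vertex $a$ that is heavy at $y_i$ satisfies $|a-b|\le h(T_i)/c$. Define
$$
x_i:=y_i+\frac{\Delta}{h(T_i)}\,(b-a).
$$
We have $\Delta/h(T_i)\le c\le\lambda_a(y_i)$. Hence $x_i\in T_i$ and $\lambda_b(x_i)\ge\Delta/h(T_i)$, also in the case $a=b$. Furthermore,
$$
|x_i-x|\le(\gamma+1/c)\,\Delta .\tag{3.5}
$$

The function $g_i:=(\operatorname{dist}(\cdot,L)-c_3h(T_i))_+$ is nonnegative and $1$-Lipschitz. Its interpolant satisfies
$$
Ig_i(x_i)\ge\lambda_b(x_i)\,g_i(b)\ge c_3\Delta .
$$
For $l<i$, on the other hand, (3.2) and (3.4) show that $g_i$ vanishes at all vertices of $T_l$. So $Ig_i(x_l)=0$, and Lemma 3.2(1) implies
$$
|x_i-x_l|\ge c_3\Delta/\gamma .\tag{3.6}
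$$

*Step 4: conclusion.* By (3.5), (3.6) and a comparison of volumes, $n+1\le N$ for an integer $N$ depending only on $d$, $\gamma$ and $c$. Hence $h(T')\le s_N$, which is the claim with $K=C_1(\mu C_2/c_3)^N\ge K'$. ∎

## 4. An approximate Fortin operator

We now build a stable operator into $\mathring S^1_k$ that nearly conserves the functionals (2.5). It is the composition of a smoother and an interpolation operator.

### 4.1. Interpolation by moments

Let $k\ge d$, and let $w$ be Lipschitz on $\overline\Omega$ and zero on $\partial\Omega$. The canonical degrees of freedom of the Lagrange element define $\Pi w\in\mathring S^1_k$ through
$$
\int_F(w-\Pi w)\,\phi=0\qquad\text{for all faces }F\text{ and all }\phi\in\mathbb P_{k-\dim F-1}(F).\tag{4.1}
$$
For vertices this means equality of values, and for negative degree the condition is void. We write $\partial_e$ for the derivative along a unit tangent of the edge $e$.

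**Lemma 4.1 (Conservation and edge derivatives).** We have
$$
\int_\Omega\tau\cdot\nabla(w-\Pi w)=0\qquad\text{for all }\tau\in(S^0_{k-d})^d .\tag{4.2}
$$
Moreover, for every $T\in\mathcal T$ and every edge $e$ of $T$,
$$
\|\partial_e\Pi w\|_{L^\infty(T)}\lesssim\max_{F,\phi}\,|\langle\phi\,\partial_ew\rangle_F| .\tag{4.3}
$$
Here $F$ ranges over the faces with $e\subseteq F\subseteq T$, and $\phi$ over the polynomials in $\mathbb P_k(F)$ with $|\phi|\le1$ on $F$.

*Proof.* Identity (4.2) follows from (2.5) and (4.1).

Let $F\supseteq e$ be an $m$-face and $\phi\in\mathbb P_{k-m}(F)$. Integration by parts within $F$ turns $\int_F\phi\,\partial_e(w-\Pi w)$ into moments of $w-\Pi w$. They have degree $k-m-1$ on $F$ and degree $k-m$ on its $(m-1)$-faces, so they vanish by (4.1). Thus $z:=\partial_e\Pi w\in\mathbb P_{k-1}(T)$ satisfies
$$
\langle\phi z\rangle_F=\langle\phi\,\partial_ew\rangle_F\qquad\text{for } e\subseteq F\subseteq T,\ \phi\in\mathbb P_{k-\dim F}(F).
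$$

The moments on the left determine any $z\in\mathbb P_{k-1}(T)$. Indeed, suppose they vanish. Then $z=0$ on $e$. If $z$ vanishes on all $(m-1)$-faces containing $e$, then on an $m$-face $F\supseteq e$ we can write
$$
z=\phi\prod_a\lambda_a\qquad\text{with }\phi\in\mathbb P_{k-m}(F),
$$
where $a$ runs through the $m-1$ vertices of $F$ outside $e$. Testing with this $\phi$ gives $z=0$ on $F$, and by induction $z=0$.

Now (4.3) follows from the equivalence of norms on $\mathbb P_{k-1}(T)$. Both norms involved are invariant under affine maps, so the constant does not depend on $T$. ∎

### 4.2. Smoothing near the skeleton

The face means in (4.3) are not controlled by $\|\nabla w\|_r$, so we smooth before interpolating. For $v\in C_c^\infty(\Omega)$, extended by zero, define $W(x,0):=v(x)$ and
$$
W(x,t):=\min\Big\{1,\frac{\operatorname{dist}(x,\mathbb R^d\setminus\Omega)}t\Big\}\,A_tv(x),\qquad t>0 .
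$$
For small $t$ we have $W(\cdot,t)=A_tv$. Hence $W$ is Lipschitz on $\mathbb R^d\times[0,\infty)$, and it vanishes for $x\notin\Omega$.

Since we shall restrict functions to faces, we need bounds that hold at every point. We therefore use the pointwise Lipschitz constant
$$
\operatorname{lip}w(z):=\limsup_{z'\to z}\frac{|w(z')-w(z)|}{|z'-z|}.
$$

**Lemma 4.2 (Averaging with boundary values).** For all $x\in\overline\Omega$ and $t>0$,
$$
\operatorname{lip}W(x,t)\lesssim A_{2t}|\nabla v|(x).
$$

*Proof.* Differentiating $A_tv(x)=\langle v(x+t\,\cdot)\rangle_{B(0,1)}$ bounds its gradient in $(x,t)$ by $2A_t|\nabla v|(x)$. The cut-off factor is locally constant unless some $y\in\partial\Omega$ satisfies $|x-y|\le t$. In that case its pointwise Lipschitz constant is at most $2/t$. Moreover, $B(x,2t)$ then contains $B(y,t)$, so by (2.1) the function $v$ vanishes on a fixed fraction of $B(x,2t)$. The Poincaré inequality gives $|A_tv(x)|\lesssim t\,A_{2t}|\nabla v|(x)$, and the product rule completes the proof. ∎

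Given $\eta$, take $K$ from Proposition 3.3 and fix $\varepsilon:=1/(2K)$ for the rest of this section. We define the smoothing radius and the smoother by
$$
\rho(x):=\max_{T,j,E}\big(2\varepsilon h_{j+1}(T)-\operatorname{dist}(x,E)\big)_+,\qquad\mathcal Ev(x):=W(x,\rho(x)).\tag{4.4}
$$
The maximum runs over all $T\in\mathcal T$, all $0\le j\le d-2$ and all $j$-faces $E$ of $T$. The radius $\rho$ is $1$-Lipschitz. Hence $\mathcal Ev$ is Lipschitz. It is linear in $v$ and vanishes on $\partial\Omega$.

Where $\rho=0$, we have $\mathcal Ev=v$ and so $\nabla\mathcal Ev=\nabla v$ almost everywhere. Elsewhere Lemma 4.2 applies. Thus
$$
|\nabla\mathcal Ev|\lesssim M|\nabla v|\qquad\text{almost everywhere in }\Omega .\tag{4.5}
$$
It is essential that this constant is independent of $\varepsilon$ and $\eta$.

**Lemma 4.3 (Near conservation by the smoother).** Suppose (H1) and (H2). For every $\ell\ge0$ and $\tau\in(S^0_\ell)^d$,
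$$
\Big|\int_\Omega\tau\cdot\nabla(v-\mathcal Ev)\Big|\lesssim\eta^{1/r'}\,\|\tau\|_{r'}\,\|\nabla v\|_r .
$$

*Proof.* By Proposition 3.3 and the choice of $\varepsilon$, the radius $\rho$ vanishes on all cores. So the integral extends only over $Z:=\bigcup_T(T\setminus T^\eta)$. From (3.1) and the affine invariant equivalence of norms for polynomials, we get
$$
\int_{T\setminus T^\eta}|\tau|^{r'}\lesssim\eta\,|T|\,\|\tau\|^{r'}_{L^\infty(T)}\lesssim\eta\int_T|\tau|^{r'} .
$$
We conclude with Hölder's inequality on $Z$, (4.5) and the boundedness of $M$ on $L^r$. ∎

### 4.3. Moments of the smoothed function

It remains to bound the right-hand side of (4.3) for $w=\mathcal Ev$. Fix $T\in\mathcal T$ and set
$$
R:=\varepsilon h_{d-1}(T),\qquad\rho_T:=\max\{\rho,R\}.
$$
The next lemma takes the place of a trace inequality.

**Lemma 4.4 (From faces to the element).** Let $g\ge0$ be bounded and continuous, and set $G(x):=\sup_{t\ge\rho_T(x)}A_tg(x)$. Then every face $F\ne T$ of $T$ satisfies
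$$
\langle G\rangle_F\lesssim_\varepsilon\langle Mg\rangle_T .
$$

*Proof.* Let $x\in F$. Some barycentric coordinate of $x$ vanishes, so $\omega(x)>0$. Take $j$ and $E$ from Lemma 3.1. If $j\le d-2$, then (4.4) gives $\rho(x)\ge\varepsilon h_{j+1}(T)$. If $j=d-1$, then $R\ge\varepsilon h_{j+1}(T)$. In both cases $\rho_T(x)\ge\varepsilon c_\varepsilon\omega(x)$. Comparing balls, we infer
$$
G(x)\le\Big(1+\frac1{\varepsilon c_\varepsilon}\Big)^dMg(y)\qquad\text{whenever }|y-x|\le\omega(x).\tag{4.6}
$$

Split $F$ into the sets $F_S:=\{x\in F:S(x)=S\}$, where $S$ is a nonempty set of vertices of $F$. Fix $S$. Let $\pi:T\to F$ be the affine map that fixes $F$ and sends every other vertex of $T$ to a nearest point of $S$. If $\pi y\in F_S$, then $|y-\pi y|\le\omega(\pi y)$.

Let $m=\dim F$, and let $n_a$ be the number of vertices outside $F$ that are sent to $a\in S$. The map $\pi$ adds up barycentric coordinates. It therefore pushes the normalized measure of $T$ forward to a Dirichlet distribution on $F$. With respect to the normalized measure of $F$, this distribution has the density
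$$
\frac{d!}{m!\prod_{a\in S}n_a!}\ \prod_{a\in S}\lambda_a^{n_a}.
$$
Since $\sum_an_a=d-m$, the density is at least $c_\varepsilon^d$ on $F_S$. With (4.6) we obtain
$$
\langle 1_{F_S}G\rangle_F\le c_\varepsilon^{-d}\,\big\langle(1_{F_S}G)\circ\pi\big\rangle_T\lesssim_\varepsilon\langle Mg\rangle_T .
$$
Summing over $S$ finishes the proof. ∎

In the middle of a facet, $\mathcal E$ need not smooth at all. This is what allows us to avoid any assumption on $h_d$. We treat that part by an integration by parts. Let
$$
s:=\frac{1+r}2\in(1,r),\qquad g:=|\nabla v|^s,\qquad\Lambda_T:=\langle Mg\rangle_T^{1/s}.
$$

**Lemma 4.5 (Moments of tangential derivatives).** Let $e$ be an edge and $F$ a face with $e\subseteq F\subseteq T$. If $\phi\in\mathbb P_\ell(F)$ and $|\phi|\le1$ on $F$, then
$$
|\langle\phi\,\partial_e\mathcal Ev\rangle_F|\lesssim_\varepsilon\Lambda_T .
$$

*Proof.* For $F=T$ this follows from (4.5) and Jensen's inequality. So let $F\ne T$ and put $w:=W(\cdot,\rho_T(\cdot))$. Lemma 4.2 and Jensen's inequality give $|\partial_ew|\lesssim G^{1/s}$ almost everywhere on $F$. Hence Lemma 4.4 yields
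$$
\langle|\partial_ew|\rangle_F\lesssim\langle G\rangle_F^{1/s}\lesssim_\varepsilon\Lambda_T .\tag{4.7}
$$

On $F$, the functions $w$ and $\mathcal Ev$ differ only within $F^\circ:=\{x\in F:\rho(x)<R\}$. If this set is empty, we are done. By (4.4), we have $\rho\ge2R$ on all $(d-2)$-faces of $T$. So in the remaining case $F$ is a facet. Since $\rho$ is $1$-Lipschitz, we also see that
$$
\text{for }x\in F^\circ,\ \ F\cap B(x,R)\text{ is a full }(d-1)\text{-dimensional ball on which }\rho_T\le2R .\tag{4.8}
$$

No segment of $F$ parallel to $e$ is longer than $e$. Thus (4.8) implies $|e|\ge2R$, and an affine transformation gives $|\partial_e\phi|\lesssim|e|^{-1}\le R^{-1}$. The difference $\mathcal Ev-w$ vanishes on the relative boundary of $F$. On $F^\circ$ it equals $W(x,\rho(x))-W(x,R)$. Integration by parts, Lemma 4.2 and Jensen's inequality therefore lead to
$$
|\langle\phi\,\partial_e(\mathcal Ev-w)\rangle_F|\lesssim\frac1R\int_0^R\big\langle1_{F^\circ}A_{2t}|\nabla v|\big\rangle_F\,dt\le\frac1R\int_0^R\big\langle1_{F^\circ}A_{2t}g\big\rangle_F^{1/s}\,dt .\tag{4.9}
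$$

Let $U:=\{y\in\mathbb R^d:\operatorname{dist}(y,F^\circ)<2R\}$. For $t\le R$, Fubini's theorem and $|F\cap B(y,2t)|\lesssim t^{d-1}$ give
$$
\int_{F^\circ}A_{2t}g\lesssim\frac1t\int_Ug .
$$
For $y\in U$, the ball $B(y,3R)$ contains one of the balls in (4.8), and $A_{3R}g\le G$ on each of those. Applying Fubini's theorem again, we find
$$
\frac1R\int_Ug\lesssim\int_FG .
$$
Hence $\langle1_{F^\circ}A_{2t}g\rangle_F\lesssim(R/t)\langle G\rangle_F$. As $s>1$, the function $t^{-1/s}$ is integrable at $0$. So (4.9) is bounded by a multiple of $\langle G\rangle_F^{1/s}$, and (4.7) completes the proof. ∎

### 4.4. Combining smoothing and interpolation

We are ready for the main result of this section.

**Theorem 4.6 (Approximate Fortin operator).** Suppose (H1) and (H2), and let $k\ge d$. For every $\delta>0$ there is a linear operator $\mathcal F:W_0^{1,r}(\Omega)\to\mathring S^1_k$ such that
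$$
\|\nabla\mathcal Fv\|_r\le C_\delta\|\nabla v\|_r\qquad\text{and}\qquad\Big|\int_\Omega\tau\cdot\nabla(v-\mathcal Fv)\Big|\le\delta\,\|\tau\|_{r'}\|\nabla v\|_r
$$
for all $v\in W^{1,r}_0(\Omega)$ and $\tau\in(S^0_{k-d})^d$. The constant $C_\delta$ depends only on $\delta$, $d$, $k$, $r$, $\Omega$, $\sigma$ and $\mu$.

*Proof.* By density it suffices to consider $v\in C_c^\infty(\Omega)$. Set $\mathcal Fv:=\Pi\mathcal Ev$. The second inequality follows from (4.2) and Lemma 4.3 if $\eta$ is small enough in terms of $\delta$, $d$, $k$, $r$ and $\Omega$. This fixes $\eta$, and then $\varepsilon$.

Next, (2.3), (4.3) and Lemma 4.5 give $\|\nabla\mathcal Fv\|_{L^\infty(T)}\lesssim_{\varepsilon,\sigma}\Lambda_T$ for every $T\in\mathcal T$. Since $r/s>1$, Jensen's inequality and the boundedness of $M$ imply
$$
\sum_{T\in\mathcal T}|T|\,\Lambda_T^r\le\int_\Omega(Mg)^{r/s}\lesssim\int_\Omega g^{r/s}=\|\nabla v\|_r^r .\tag{4.10}
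$$
This proves the first inequality. ∎

**Remark 4.7 (Measuring the defect).** By Remark 2.2, no uniformly stable operator conserves all simple functionals. Theorem 4.6 measures the defect against $\|\tau\|_{r'}$ instead of the dual norm of the functional (2.5). For pressure gradients, these two quantities are equivalent by (2.2). This is why the weaker property suffices below.

## 5. Stable pairs for the Stokes problem

### 5.1. Simplicial elements of fixed arbitrary order

**Theorem 5.1 (Uniform stability of $\mathbb P_k$–$\mathbb P_{k-d}$).** Let $d\ge2$, $k\ge d$ and $1<r<\infty$. If $\mathcal T$ satisfies (H1) and (H2), then
$$
\beta_r\big((\mathring S^1_k)^d,\,S^0_{k-d}\big)\ge\beta_0>0,
$$
where $\beta_0$ depends only on $d$, $k$, $r$, $\Omega$, $\sigma$ and $\mu$.

*Proof.* Apply the operator of Theorem 4.6 componentwise, with $\delta=\beta_\Omega/(2d)$. Let $q\in S^0_{k-d}$ have mean zero, and put
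$$
X:=\sup_{v_h\in(\mathring S^1_k)^d}\frac{\int_\Omega q\operatorname{div}v_h}{\|\nabla v_h\|_r}.
$$
For the $i$-th component, take $\tau$ to be $q$ times the $i$-th unit vector. Then every $v\in W^{1,r}_0(\Omega)^d$ satisfies
$$
\int_\Omega q\operatorname{div}v=\int_\Omega q\operatorname{div}\mathcal Fv+\int_\Omega q\operatorname{div}(v-\mathcal Fv)\le\Big(d\,C_\delta X+\frac{\beta_\Omega}2\|q\|_{r'}\Big)\|\nabla v\|_r .
$$
Inserting this into (2.2) gives the claim with $\beta_0=\beta_\Omega/(2dC_\delta)$. ∎

In particular, $\mathbb P_2$–$\mathbb P_0$ on triangles and $\mathbb P_3$–$\mathbb P_0$ on tetrahedra are uniformly stable. The bound persists if the velocity space is enlarged or the pressure space is reduced, for instance to continuous pressures.

**Corollary 5.2 (Quasi-optimality).** Let $(u,p)$ solve the Stokes problem with unit viscosity, no-slip boundary conditions and a load in $H^{-1}(\Omega)^d$. Let $(u_h,p_h)$ be its Galerkin approximation with the pair of Theorem 5.1, both pressures having mean zero. Then
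$$
\|\nabla(u-u_h)\|_2+\|p-p_h\|_2\lesssim_{\sigma,\mu}\inf_{v_h\in(\mathring S^1_k)^d}\|\nabla(u-v_h)\|_2+\inf_{q_h\in S^0_{k-d}}\|p-q_h\|_2 .
$$

*Proof.* This is Brezzi's error estimate [BBF13, Chapter 5]. For the Stokes problem, its constant depends only on $d$ and a lower bound for $\beta_2$. ∎

### 5.2. The Bernardi–Raugel element

Let $d=2$. For an edge $E=[a,b]$ with unit normal $n_E$, write $\psi_E:=\lambda_a\lambda_b$. The velocity space $BR$ of [BR85] is spanned by $(\mathring S^1_1)^2$ and the functions $\psi_En_E$ for the interior edges. Its stability on meshes built from anisotropic patches is studied in [AN04].

**Theorem 5.3 (Uniform stability of Bernardi–Raugel).** If $d=2$ and (H1), (H2) hold, then $\beta_r(BR,S^0_0)\gtrsim_{\sigma,\mu}1$.

*Proof.* Write $v\in(\mathring S^1_2)^2$ as $v=Iv+\sum_Ec_E\psi_E$ with $c_E\in\mathbb R^2$. With $N_E:=n_En_E^\top$, define
$$
Bv:=Iv+\sum_EN_Ec_E\,\psi_E\in BR .
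$$
The functions $v$ and $Bv$ have the same flux through each edge. In view of Theorem 5.1, (2.3) and the equivalence of norms for polynomials, it suffices to show
$$
\|\partial_eBv\|_{L^\infty(T)}\lesssim\Lambda:=\|\nabla v\|_{L^\infty(T)}
$$
for each triangle $T=\operatorname{conv}\{a,b,z\}$ and each of its edges $e=[a,b]$.

Clearly $|\partial_eIv|\le\Lambda$. Orienting $e$ from $a$ to $b$, we have
$$
|e|\,\partial_e(v-Iv)=\lambda_z\,(c_{zb}-c_{za})+(\lambda_a-\lambda_b)\,c_{ab}.\tag{5.1}
$$
Evaluating at the vertices gives $|c_{zb}-c_{za}|\le2|e|\Lambda$ and $|c_{ab}|\le2|e|\Lambda$. The same argument for the edge $[z,a]$ gives $|c_{za}|\le2|z-a|\Lambda$.

The unit vectors along $b-z$ and $a-z$ differ by at most $2|e|/|z-a|$. Hence $|N_{zb}-N_{za}|\lesssim|e|/|z-a|$, and
$$
|N_{zb}c_{zb}-N_{za}c_{za}|\le|c_{zb}-c_{za}|+|N_{zb}-N_{za}|\,|c_{za}|\lesssim|e|\Lambda .
$$
Applying (5.1) to $Bv$ gives the desired bound. ∎

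### 5.3. Tensor-product elements

Let $\mathcal P$ be a face-to-face mesh of parallelotopes $P$ with side lengths $s_1(P)\ge\dots\ge s_d(P)$. On each $P$, let $\mathbb Q_k$ denote the polynomials of degree at most $k$ in each edge direction.

**Theorem 5.4 (Uniform stability of $\mathbb Q_k$–$\mathbb Q_{k-2}$).** Suppose that the unit edge directions of every $P\in\mathcal P$ have a determinant of modulus at least $\sigma$. Suppose also that $s_j(P)\le\mu s_j(P')$ for $j\le d-1$ whenever $P$ and $P'$ touch. Then, for $k\ge2$, continuous $\mathbb Q_k$ velocities and discontinuous $\mathbb Q_{k-2}$ pressures satisfy $\beta_r\gtrsim_{\sigma,\mu}1$.

*Proof.* Choose a linear function that is not constant on any edge. Subdivide each $P$ into Kuhn simplices, starting from the corner where this function is smallest. The subdivisions agree on common faces and so form a simplicial mesh $\mathcal T$, which satisfies (H1). Each $P$ is the image of a box with the same side lengths under a linear map that is bounded, together with its inverse, in terms of $d$ and $\sigma$. So (2.4) yields (H2). Let $\mathcal E$ be the smoother of $\mathcal T$.

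In one variable, consider the interpolant onto $\mathbb P_k$ that conserves the endpoint values and the moments up to degree $k-2$. Its derivative is the $L^2$-projection of the derivative onto $\mathbb P_{k-1}$. Let $\Pi^\square$ be its tensor product. This operator conserves the $\mathbb Q_{k-2}$-moments on all faces of $\mathcal P$. It thus produces continuous functions and satisfies (4.2) for piecewise $\mathbb Q_{k-2}$ fields $\tau$.

Let $t$ be an edge direction of $P$. By the one-dimensional property, $\partial_t\Pi^\square w$ on $P$ is determined by moments of $\partial_tw$ on the faces of $P$ parallel to $t$. Each such face is a union of faces of simplices $T\subset P$, and each of these contains an edge parallel to $t$. Lemma 4.5 with $\ell=dk$ and (2.3) therefore give
$$
\|\nabla\Pi^\square\mathcal Ev\|_{L^\infty(P)}\lesssim_{\varepsilon,\sigma}\max_{T\subset P}\Lambda_T .
$$
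Since $|P|=d!\,|T|$ for $T\subset P$, estimate (4.10) and Lemma 4.3 with $\ell=dk$ show that $\Pi^\square\mathcal E$ has both properties of Theorem 4.6. We conclude as in Theorem 5.1. ∎

## 6. Sharpness of the assumptions

This section shows that Theorem 5.1 fails if any one of the mesh assumptions is omitted. Throughout, $r=2$.

We repeatedly use the following consequence of the trace and Friedrichs inequalities. If $w$ vanishes on one side of a square $Q\subset\mathbb R^2$ of side length $H$, then every side $\Sigma$ of $Q$ satisfies
$$
\int_\Sigma|w|\lesssim H\,\|\nabla w\|_{L^2(Q)} .\tag{6.1}
$$

The corner patches in [AC00, ABW15] already show that some grading is needed. The next proposition isolates each length scale.

**Proposition 6.1 (Each condition in (H2) is needed).** Let $1\le j\le d-1$. There is a sequence of meshes of $(0,1)^d$ with the following properties. It satisfies (H1) with $\sigma=1$, and (H2) with $\mu=\sqrt d$ for all indices except $j$. Yet $\beta_2((\mathring S^1_k)^d,S^0_0)\to0$ for every $k$.

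*Proof.* Let $n$ be even and $H=n^{-3}$. Take the tensor-product grid with nodes $0,H,1$ in $x_1$, with uniform step $H$ in $x_2,\dots,x_{d-j+1}$, and without subdivision in the remaining variables. By Example 2.1, its Kuhn subdivision has the stated geometric properties.

Let $g(x_2)=\operatorname{sign}\sin(\pi n^2x_2)$. Set $q=g$ for $x_1<H$ and $q=0$ elsewhere. Then $q\in S^0_0$ has mean zero, and $\|q\|_2=n^{-3/2}$. For $v\in(\mathring S^1_k)^d$,
$$
\Big|\int_\Omega q\operatorname{div}v\Big|\le\Big|\int_{\{x_1=H\}}g\,v_1\Big|+2\sum_{i=1}^{n^2-1}\int_{\{x_1<H,\ x_2=i/n^2\}}|v_2| .
$$

A primitive of $g$ is bounded by $n^{-2}$. Each facet in $\{x_1=H\}$ belongs to a simplex of height $1-H$ over it. So integration by parts in $x_2$ and (2.6) bound the first term by a multiple of $n^{-2}\|\nabla v\|_2$.

For the sum, apply (6.1) on disjoint squares in the $(x_1,x_2)$-plane, integrate over the other variables, and use the Cauchy–Schwarz inequality. This gives a multiple of $nH\|\nabla v\|_2=n^{-2}\|\nabla v\|_2$. Hence $\beta_2\lesssim n^{-1/2}$. ∎

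**Proposition 6.2 (The angle condition is needed).** For every $k\geq1$ there is a sequence of triangulations of $(0,1)^2$ that satisfies (H2) with an absolute constant $\mu$, and for which $\beta_2((\mathring S^1_k)^2,S^0_0)\to0$.

*Proof.* Let $n$ be a multiple of $k+2$, let $H=1/n$, and let $0<\zeta<H/2$. On the line $x_1=H$, place nodes at $x_2=iH$. On the line $x_1=H+\zeta$, place nodes at $x_2=(i+\frac12)H$ and at $x_2=0,1$. Triangulate the strip between these lines in a zigzag. Divide $\{x_1<H\}$ into halved squares of side $H$, and the rest into triangles with diameters comparable to $H$. Then all diameters are comparable.

Choose a step function $g$ on $k+2$ equal subintervals of $(0,1)$ that has unit $L^2$-norm and is orthogonal to $\mathbb P_k$. Set $q=g(x_2)$ for $x_1<H$ and $q=0$ elsewhere. Then $q\in S^0_0$ has mean zero, and $\|q\|_2=\sqrt H$.

Let $v\in(\mathring S^1_k)^2$ with $\|\nabla v\|_2=1$. The traces of $v_1$ on the two lines differ by at most $\sqrt\zeta$ in $L^2(0,1)$. They belong to two finite-dimensional spline spaces that do not depend on $\zeta$. These spaces have no common interior knot, so their intersection lies in $\mathbb P_k$. Hence $v_1(H,\cdot)$ is within $C_{n,k}\sqrt\zeta$ of $\mathbb P_k$. Together with (6.1), this gives
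$$
\Big|\int_\Omega q\operatorname{div}v\Big|\le C_{n,k}\sqrt\zeta+C_kH .
$$
For $\zeta$ small enough in terms of $n$ and $k$, we obtain $\beta_2\lesssim n^{-1/2}$. ∎

In the plane, the pressure degree cannot be raised either, even for continuous pressures. Instabilities of the lowest-order Taylor–Hood pair on anisotropic meshes are reported in [AR03, BW20]. The following example covers every order and satisfies our assumptions.

**Proposition 6.3 (The planar pressure degree is maximal).** Let $\Omega=\{0<y<x<1\}$ be divided into $n$ triangles by the rays $y=ix/n$. This mesh satisfies (H1) and (H2) with $\sigma^{-1}=\mu=\sqrt2$. For every $k\ge2$,
$$
\beta_2\big((\mathring S^1_k)^2,\ S^0_{k-1}\cap C(\overline\Omega)\big)\lesssim1/n .
$$

*Proof.* Each triangle has a vertical edge, an edge of slope at most $1$, and a diameter in $[1,\sqrt2]$. This gives (H1) and (H2).

On each interval $[i/n,(i+1)/n]$, let $g$ be the rescaled Legendre polynomial of degree $k-1$, with signs chosen to make $g$ continuous. Then $|g|\le1$, and $q:=x^{k-1}g(y/x)$ is an admissible pressure with mean zero and $\|q\|_2\gtrsim1$.

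For $v\in(\mathring S^1_k)^2$ put $\hat v(x,\theta):=v(x,x\theta)$. A change of variables and an integration by parts in $x$ give
$$
\int_\Omega q\operatorname{div}v=\int_0^1\!\!\int_0^1x^{k-1}g(\theta)\,\big(\partial_\theta\hat v_2-\theta\,\partial_\theta\hat v_1-k\hat v_1\big)\,d\theta\,dx .
$$
On each triangle, $v$ contains the factor $1-x$. So $\partial_\theta\hat v$ has degree at most $k-2$ in $\theta$ and is orthogonal to $g$ on each interval. The first term therefore drops out. On the $i$-th interval, we may replace the factor $\theta$ by $\theta-i/n$ in the second term, and $\hat v_1$ by $\hat v_1-\hat v_1(x,i/n)$ in the third. This leaves
$$
\Big|\int_\Omega q\operatorname{div}v\Big|\le\frac{k+1}n\int_0^1\!\!\int_0^1|\partial_\theta\hat v_1|\,d\theta\,dx=\frac{k+1}n\,\|\partial_yv_1\|_{L^1(\Omega)},
$$
which proves the claim. ∎

**Remark 6.4 (What remains open).** These examples do not say that every stable family of meshes satisfies (H1) and (H2). They also do not decide whether the pressure degree $k-d$ can be raised for $d\ge3$ and large $k$.
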